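\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\setlist[itemize]{itemsep=0pt, topsep=3pt}
\setlist[enumerate]{itemsep=0pt, topsep=3pt}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\p}{\mathbf p}
\newcommand{\id}{\mathrm{id}}
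\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\SSet}{\mathrm{SSet}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\GAT}{\mathrm{GAT}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\iiCont}{\mathbf{Cont}}
\newcommand{\iiDMC}{\mathbf{DMC}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\Sort}{\mathrm{Sort}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\Path}{\mathrm{P}}
\newcommand{\llp}{\mathfrak L}
\newcommand{\rlp}{\mathfrak R}
\newcommand{\hatotimes}{\mathbin{\widehat\otimes}}

\begin{document}

\title{The categorical model structure for\\ generalized algebraic theories, via gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Almeida: generalized algebraic theories form a combinatorial, monoidal and $\Cat$-enriched model category, which presents the $(2,1)$-category of rooted display map categories.

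The proof equips two comma categories with dependent sorts and solves three lifting problems in them. An iso-comma category yields both the model structure and the strictification of weak morphisms out of cofibrant objects. An Artin gluing yields the pushout-product axiom. We need no analysis of syntax, no cell decomposition of a theory, and no computation of a tensor product.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A generalized algebraic theory, or gat, is an equational theory in which a sort may depend on variables of other sorts. The notion is due to Cartmell (\cite{Car78}, \cite{Car86}). Reflexive graphs, for instance, are described by the axioms
\[
\vdash V \;\mathsf{sort}, \qquad\quad x,y:V \vdash E(x,y)\;\mathsf{sort}, \qquad\quad x:V \vdash r(x):E(x,x).
\]
A gat may also have axioms that identify two terms, and axioms that identify two sorts.

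The contexts of a gat form a \emph{contextual category} (Definition \ref{def:cwa}). In such a category, each sort $S$ in a context $a$ has a \emph{strict display map} $a.S \to a$, and substitution provides a strictly functorial choice of pullbacks of these maps. Cartmell showed that the category $\GAT$ of theories is equivalent to the category $\Cont$ of contextual categories and \emph{strict morphisms}, the functors that preserve all these choices on the nose. With natural transformations as $2$-cells, $\Cont$ becomes a $2$-category $\iiCont$. Forgetting the choices leads to the following notion.

\begin{definition}[{Taylor, \cite[Chap.~VIII]{Tay99}}]
A \emph{rooted display map category} (rooted dmc) is a category with a terminal object and a set of arrows, called \emph{display maps}, subject to two conditions:
\begin{itemize}
\item a display map can be pulled back along any arrow, and each of its pullbacks is a display map;
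\item from every object there is a finite chain of display maps to a terminal object.
\end{itemize}
A \emph{weak morphism} is a functor preserving terminal objects, display maps, and pullbacks of display maps. Rooted dmcs, weak morphisms and natural transformations form a $2$-category $\iiDMC_r$.
\end{definition}

\begin{definition}
A contextual category $\A$ gives a rooted dmc $\A_w$, whose display maps are the arrows isomorphic to strict display maps. This defines a $2$-functor $(-)_w:\iiCont \to \iiDMC_r$. The strict morphisms that it sends to equivalences are called \emph{weak equivalences}.
\end{definition}

Our aim is a simpler proof of the main theorem of \cite{Alm26b}.

\begin{theorem}[{Almeida, \cite[Th.~1.4]{Alm26b}}]
\label{th:main}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item The category $\Cont \simeq \GAT$ has an $\omega$-combinatorial model structure with these weak equivalences, in which all objects are fibrant. A pushout of a generating cofibration adjoins a sort, a term, or an equality between terms.
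\item This model category is monoidal for the tensor product of \cite{Alm26a}. It is also a $\Cat$-model category, for the enrichment $\iiCont$ and the categorical model structure on $\Cat$.
\item Its homotopy $(\infty,1)$-category is equivalent to the $(2,1)$-category underlying $\iiDMC_r$.
\end{enumerate}
\end{theorem}

Each part of the original proof has one substantial step. For (1), Almeida uses cylinder objects to show that strong deformation retracts are stable under pushout, and he shows that weak equivalences are closed under transfinite composition. For (2), he relies on the case-by-case computation of pushout-products of generators in \cite[\S8]{Alm26a}. For (3), he must show that a weak morphism out of a cofibrant object is isomorphic to a strict one. To do so he presents a cell complex by a gat without sort equalities, extracts from its syntax a \emph{basis} of display maps, builds from the basis a \emph{local strictification}, turns this into a strict morphism by recursion, and passes to retracts.

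We replace these three steps by the following three lifting problems:
\[
\begin{tikzcd}
\A \ar[r] \ar[d,"j"'] & \Path(j) \ar[d,"R"] \\
\B \ar[r,equal] \ar[ur,dashed] & \B
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\A \ar[r] \ar[d,"i"'] & \Gl(G) \ar[d,"q_*"] \\
\B \ar[r] \ar[ur,dashed] & \Gl(qG)
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
 & \Path(F) \ar[d,"L"] \\
\A \ar[r,equal] \ar[ur,dashed] & \A
\end{tikzcd}
\]
Here $\Path(F)$ is the iso-comma category of a weak morphism $F:\A_w\to\B_w$. Its two projections $L$ and $R$ are strict even when $F$ is not, and $FL\cong R$. Moreover $R$ is a fibration and $L$ is an acyclic fibration. The left-hand lift gives a quasi-inverse of any $j$ that lifts against fibrations, and the right-hand lift strictifies $F$ when $\A$ is cofibrant. In the middle, $G$ is an object of the internal hom $\X^\B$ and $\Gl(G)$ is its comma category. Sorts over $G$ turn out to be sections of $\Gl(G)\to\B$, so this lift proves the pushout-product axiom for all cofibrations at once.

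From \cite{Alm26a} we take only what part (2) needs in order to make sense, namely the existence of the closed monoidal structure and the definition of its internal hom. No result of \cite{Alm26b} is assumed. The other theorems of that paper, such as its characterizations of cell complexes and of strictifiable set-valued models, are not part of Theorem \ref{th:main} and are not reproved here.

\medskip

The ingredients have well-known precedents. The use of $\Path(F)$ for strictification is adapted from two-dimensional monad theory, where the pseudolimit of a pseudomorphism has strict projections; see Blackwell, Kelly and Power \cite{BlaKelPow89} and Lack \cite{Lac07}. Almeida suggests in \cite[\S1]{Alm26b} that his comparison might fit into Lack's framework, given a suitable $2$-monad. We borrow the argument without constructing a monad. The left-hand lift is a form of Quillen's path object argument \cite[II.4]{Qui67}. Gluing of models of dependent type theory appears in \cite{Shu15} and \cite{KapHubSat19}, and it is closely related to the Reedy types of \cite{KapLum21}. The device of working with categories with attributes and then coreflecting comes from Kapulkin and Lumsdaine \cite{KapLum18}.

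The generating maps, the elementary facts of \S\ref{subsec:fibrations}, the plan of Proposition \ref{prop:objects} and the final passage to simplicial categories are essentially as in \cite{Alm26b}; we include their proofs. Our contribution is the reduction of the three remaining steps to the lifts above.

\subsection*{Organization of the text}

\begin{itemize}
\item Section \ref{sec:cwa} recalls categories with attributes and contextual categories, and defines the generating maps.
\item Section \ref{sec:model} constructs $\Path(F)$ and $\Gl(G)$, and proves parts (1) and (2) of Theorem \ref{th:main}.
\item Section \ref{sec:strict} strictifies weak morphisms and rooted dmcs, and proves part (3).
\end{itemize}

\subsection*{Conventions}

\begin{itemize}
\item Categories with attributes and dmcs are small. We write $|\A|$ for the underlying category of $\A$, and $[K,C]$ for a functor category.
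\item We use the basic theory of locally presentable categories \cite{AdaRos94} and of model categories \cite{Hov99}. For a class $I$ of arrows, $\llp(I)$ and $\rlp(I)$ are the classes with the left and right lifting property against $I$.
\item A model category is \emph{$\omega$-combinatorial} if it is locally finitely presentable and cofibrantly generated by sets of arrows between finitely presentable objects.
\item In the categorical model structure on $\Cat$ \cite{Rez96}, the weak equivalences are the equivalences and the fibrations are the isofibrations.
\end{itemize}

\section{Contextual categories and categories with attributes}
\label{sec:cwa}

Our auxiliary objects are most easily described as categories with attributes. This section recalls how those relate to contextual categories. The material is standard; see \cite[\S4]{KapLum18}.

\begin{definition}
\label{def:cwa}
A \emph{category with attributes} (cwa) is a category with a chosen terminal object $1$, a presheaf $\Sort$, an arrow $\p_S:a.S\to a$ for each $S\in\Sort(a)$, and a pullback square
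\[
\begin{tikzcd}
b.f^*S \ar[r,"f.S"] \ar[d,"\p_{f^*S}"'] & a.S \ar[d,"\p_S"] \\
b \ar[r,"f"'] & a
\end{tikzcd}
\]
for each such $S$ and each $f:b\to a$, satisfying $\id.S=\id$ and $(fg).S=(f.S)\circ(g.f^*S)$. The arrows $\p_S$ are the \emph{strict display maps}, and the squares are called \emph{distinguished}. A \emph{strict morphism} is a functor $F$ together with natural maps $\Sort(a)\to\Sort(Fa)$, preserving $1$, $a.S$, $\p_S$ and $f.S$ exactly.

A cwa is a \emph{contextual category} if every object is $1.S_1.\cdots.S_n$ for exactly one sequence $(S_1,\dots,S_n)$, where $n\ge0$. We call $n$ the \emph{length} of the object.
\end{definition}

In a contextual category a sort is determined by its strict display map, so a strict morphism between contextual categories is determined by its functor. This recovers Cartmell's category $\Cont$.

\begin{notation}
For an object $a$ of a cwa $\A$, let $\A_a$ be the category whose objects are the sorts over $a$ and whose arrows $S\to T$ are the arrows $a.S\to a.T$ over $a$. A strict morphism $F:\A\to\B$ induces functors $F_a:\A_a\to\B_{Fa}$. A \emph{term} of $S$ is a section of $\p_S$, and $\Tm(S)$ is the set of these.
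\end{notation}

\begin{remark}
\label{rem:display}
Every display map of $\A_w$ with codomain $a$ is isomorphic \emph{over $a$} to a strict display map. Indeed, it is a pullback of some $\p_S$ along an isomorphism $f$, and so is $\p_{f^*S}$.
\end{remark}

\begin{construction}[The coreflection]
\label{constr:cont}
For a cwa $\cC$, let $\cont(\cC)$ be the following contextual category. Its objects are the finite sequences $(S_1,\dots,S_n)$ with $S_k\in\Sort(1.S_1.\cdots.S_{k-1})$. Its arrows, sorts and distinguished squares are inherited from $\cC$ along the assignment $\Sigma(S_1,\dots,S_n)=1.S_1.\cdots.S_n$, and extension by a sort prolongs the sequence. Thus
\[
\Sigma:\cont(\cC)\longrightarrow\cC
\]
is strict, full-and-faithful, and bijective on the sorts over each object. If $\A$ is contextual, a strict morphism $F:\A\to\cC$ factors uniquely through $\Sigma$, by $1.S_1.\cdots.S_n\mapsto(FS_1,\dots,FS_n)$. Hence $\cont$ is right adjoint to the inclusion of $\Cont$ into cwas.
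\end{construction}

Contextual categories are the models of a finitary essentially algebraic theory. Its underlying sets are the set $\Ob_n$ of objects of length $n$ and the set of arrows from length $m$ to length $n$, for $m,n\ge0$ (cf.\ \cite{Voe16}). Consequently $\Cont$ is locally finitely presentable \cite[\S3.D]{AdaRos94}, its limits are computed on these sets, and its objects can be presented by generators and relations.

\begin{construction}[The generating maps]
\label{constr:generators}
For $n\ge1$ and $\A\in\Cont$, let $\Tm_n(\A)$ be the set of objects $a.S$ of length $n$ equipped with a term of $S$. Let $\Iso_n(\A)$ be the set of objects $a.S$ of length $n$ equipped with an isomorphism in $\A_a$ with domain $S$. The functors
\[
\Ob_n,\qquad \Tm_n,\qquad \Tm_n\times_{\Ob_n}\Tm_n,\qquad \Iso_n
\]
from $\Cont$ to $\Set$ are finite limits of underlying-set functors. They are therefore represented by finitely presentable objects $\cO_n$, $\cO_n^+$, $\cO_n^{++}$, $\cO_n^\triangledown$. The initial object $\cO_0$ represents $\Ob_0$.

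The forgetful maps $\Ob_n\to\Ob_{n-1}$ and $\Tm_n\to\Ob_n$, the diagonal of the latter, and the forgetful map $\Iso_n\to\Ob_n$ correspond, in this order, to the strict morphisms in
\[
I=\{\cO_{n-1}\to\cO_n,\;\; \cO_n\to\cO_n^+,\;\; \cO_n^{++}\to\cO_n^+ \mid n\ge1\},
\qquad
J=\{\cO_n\to\cO_n^\triangledown\mid n\ge1\}.
\]
By their universal properties, pushouts of the three kinds of arrows in $I$ freely adjoin a sort in a given context, a term of a given sort, and an equality between two given terms of the same sort. These are the generating sets of \cite{Alm26b}.
\end{construction}

\section{The model structure}
\label{sec:model}

We first describe the weak equivalences and the classes $\rlp(I)$ and $\rlp(J)$. We then obtain the model structure from an iso-comma category, and its two enrichments from a comma category. We use the following form of Kan's recognition theorem.

\begin{theorem}[{\cite[Th.~2.1.19]{Hov99}}]
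\label{th:kan}
Let $I$ and $J$ be small sets of arrows in a locally presentable category. Let $W$ be a class of arrows that is closed under retracts and satisfies $2$-out-of-$3$. If $\rlp(I)=\rlp(J)\cap W$ and $\llp\rlp(J)\subset W$, then there is a model structure with weak equivalences $W$, generating cofibrations $I$ and generating acyclic cofibrations $J$.
\end{theorem}

\subsection{Weak equivalences and fibrations}
\label{subsec:fibrations}

\begin{lemma}
\label{lem:equivalence}
A weak morphism $F:\D\to\E$ is an equivalence in $\iiDMC_r$ if and only if it is full-and-faithful and, for each $d\in\D$, every display map into $Fd$ is isomorphic over $Fd$ to the image of a display map into $d$.
\end{lemma}

\begin{proof}
Suppose that $F$ has a quasi-inverse $G$ in $\iiDMC_r$, with $\varepsilon:FG\cong\id$. Then $F$ is full-and-faithful, so $\varepsilon_{Fd}=F\theta$ for an isomorphism $\theta:GFd\to d$. If $p:e\to Fd$ is a display map, so is $\theta\circ Gp$, and $\varepsilon_e$ is an isomorphism $F(\theta\circ Gp)\cong p$ over $Fd$.

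Conversely, assume the two conditions. The essential image of $F$ contains the terminal objects, and it contains the domain of a display map whenever it contains the codomain. Since $\E$ is rooted, $F$ is an equivalence of categories. If $Fp$ is a display map, then $Fp\cong Fp'$ for some display map $p'$, so $p\cong p'$ is a display map. A quasi-inverse of $F$ therefore preserves display maps. It also preserves all limits, so it is a weak morphism.
\end{proof}

\begin{definition}
\label{def:fibration}
A strict morphism of cwas $q:\cC\to\D$ is a \emph{fibration} if every $q_a:\cC_a\to\D_{qa}$ is an isofibration. It is an \emph{acyclic fibration} if it is full-and-faithful and every $q_a$ is surjective on objects.
\end{definition}

\begin{proposition}
\label{prop:classes}
In $\Cont$, the class $\rlp(J)$ consists of the fibrations and $\rlp(I)$ consists of the acyclic fibrations. Writing $W$ for the class of weak equivalences, we have $\rlp(I)=\rlp(J)\cap W$.
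\end{proposition}

\begin{proof}
The claim about $\rlp(J)$ restates the definition of $J$. Likewise, $q:\A\to\B$ lies in $\rlp(I)$ exactly when every $q_a$ is surjective on objects and every map $\Tm(S)\to\Tm(qS)$ is bijective. The latter condition holds if $q$ is full-and-faithful. For the converse, the distinguished squares give bijections
\[
\A(b,a.S)\;\cong\coprod_{f\in\A(b,a)}\Tm(f^*S)
\]
compatible with $q$. So if $q$ is bijective on terms, then $\A(b,a)\to\B(qb,qa)$ is bijective, by induction on the length of $a$.

By Lemma \ref{lem:equivalence} and Remark \ref{rem:display}, $q\in W$ if and only if $q$ is full-and-faithful and every $q_a$ is essentially surjective. The last claim follows, because a full-and-faithful functor is surjective on objects if and only if it is an essentially surjective isofibration.
\end{proof}

The next observation lets us solve lifting problems among cwas that are not contextual.

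\begin{lemma}
\label{lem:lifting}
An arrow in $\llp\rlp(J)$ has the left lifting property against every fibration of cwas. An arrow in $\llp\rlp(I)$ has it against every acyclic fibration of cwas.
\end{lemma}

\begin{proof}
By adjunction, an arrow of $\Cont$ lifts against $q$ if and only if it lifts against $\cont(q)$. Since $\Sigma$ is full-and-faithful and bijective on sorts, $\cont$ preserves fibrations and acyclic fibrations. Now apply Proposition \ref{prop:classes}.
\end{proof}

\subsection{The mapping path object of a weak morphism}
\label{subsec:path}

\begin{construction}
\label{constr:path}
Let $\A$, $\B$ be contextual categories and $F:\A_w\to\B_w$ a weak morphism. We define a cwa $\Path(F)$.
\begin{itemize}
\item An object is a triple $(a,b,u)$ with $a\in\A$, $b\in\B$ and $u:Fa\to b$ an isomorphism. An arrow $(a',b',u')\to(a,b,u)$ is a pair $(f:a'\to a,\;g:b'\to b)$ with $u\circ Ff=g\circ u'$. Since $f$ determines $g$, the projection to $|\A|$ is full-and-faithful. The chosen terminal object is $(1,1,F1\to1)$.

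\item A sort over $(a,b,u)$ is a triple $(S,T,v)$ with $S\in\Sort(a)$, $T\in\Sort(b)$ and $v:F(a.S)\to b.T$ an isomorphism such that $\p_T\circ v=u\circ F\p_S$. Its strict display map is
\[
(\p_S,\p_T):(a.S,\;b.T,\;v)\longrightarrow(a,b,u).
\]

\item For $(f,g)$ as above, put $(f,g)^*(S,T,v)=(f^*S,g^*T,v')$ and $(f,g).(S,T,v)=(f.S,g.T)$, where $v'$ is the unique arrow with
\[
\p_{g^*T}\circ v'=u'\circ F\p_{f^*S},\qquad (g.T)\circ v'=v\circ F(f.S).
\]
\end{itemize}
The arrow $v'$ is invertible: $F$ sends distinguished squares to pullbacks, so $v'$ compares the pullbacks of two isomorphic cospans. Its uniqueness makes substitution functorial. The distinguished squares are pullbacks because the projection to $|\A|$, being full-and-faithful, reflects pullbacks.

The two projections
\[
\A\xleftarrow{\;L\;}\Path(F)\xrightarrow{\;R\;}\B
\]
are strict morphisms, and the components $u$ form a natural isomorphism $FL\cong R$.
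\end{construction}

\begin{lemma}
\label{lem:path}
$L$ is an acyclic fibration and $R$ is a fibration.
\end{lemma}

\begin{proof}
We have seen that $L$ is full-and-faithful. Given $(a,b,u)$ and $S\in\Sort(a)$, the arrow $u\circ F\p_S$ is a display map into $b$. Remark \ref{rem:display} supplies $T$ and $v$ such that $(S,T,v)$ is a sort. As for $R$, an isomorphism $\beta:T\to T'$ in $\B_b$ lifts to $(\id,\beta):(S,T,v)\to(S,T',\beta v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
We apply Theorem \ref{th:kan}. The equivalences in any $2$-category are closed under retracts and satisfy $2$-out-of-$3$, so the same holds for $W$. By Proposition \ref{prop:classes}, it remains to show that every $j:\A\to\B$ in $\llp\rlp(J)$ lies in $W$.

Since $j$ is strict, the assignments $a\mapsto(a,ja,\id)$ and $S\mapsto(S,jS,\id)$ define a strict morphism $D:\A\to\Path(j)$ with $LD=\id$ and $RD=j$. By Lemmas \ref{lem:lifting} and \ref{lem:path} there is a strict $H:\B\to\Path(j)$ with $Hj=D$ and $RH=\id$. Then
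\[
(LH)j=LD=\id,\qquad j(LH)\cong RH=\id,
\]
so $j\in W$.

The resulting model structure is $\omega$-combinatorial and has the required generating cofibrations, by Construction \ref{constr:generators}. Every $\A$ is fibrant, since identity isomorphisms show that $\Iso_n(\A)\to\Ob_n(\A)$ is surjective.
\end{proof}

\subsection{Gluing, and compatibility with the tensor product}
\label{subsec:monoidal}

We work with the internal hom of the monoidal structure, whose definition we now recall. Let $\A$ and $\X$ be contextual categories.

An \emph{iterated display map} in $\X$ is a composite $x.T_1.\cdots.T_k\to x$ of $k\ge0$ strict display maps. Stacking distinguished squares gives it a distinguished pullback along any arrow, and strict morphisms preserve these pullbacks. Call a functor $G:|\A|\to|\X|$ \emph{admissible} if it sends strict display maps to iterated display maps. For such a $G$, an arrow $u:x\to Ga$ and a sort $S\in\Sort(a)$, write
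\[
M(u,S)=x\times_{Ga}G(a.S)
\]
for the distinguished pullback of $G\p_S$ along $u$, with projections $\pr_1$ and $\pr_2$.\footnote{The order of the variables in this pullback is immaterial. One could instead pull $u$ back along $G\p_S$, and keep in Construction \ref{constr:gluing} only the triples in which $u$ is an iterated display map. The proofs stay the same, since they use only that the chosen pullback is preserved by strict morphisms.}

\begin{definition}
\label{def:indexed}
An \emph{indexed sort} over an admissible functor $G$ is a natural transformation $\pi:F\Rightarrow G$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\pi_1$ is an identity;
\item for each $S\in\Sort(a)$, the \emph{gap map} $(F\p_S,\pi_{a.S}):F(a.S)\to M(\pi_a,S)$ is a strict display map;
\item for each $S\in\Sort(a)$ and $f:b\to a$, the following square, whose vertical arrows are gap maps, is distinguished:
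\[
\begin{tikzcd}[column sep=2.8cm]
F(b.f^*S) \ar[r,"F(f.S)"] \ar[d] & F(a.S) \ar[d] \\
{M(\pi_b,f^*S)} \ar[r,"Ff\times_{Gf}G(f.S)"'] & {M(\pi_a,S).}
\end{tikzcd}
\]
\end{enumerate}
By (ii), the functor $F$ is again admissible.
\end{definition}

The monoidal structure in Theorem \ref{th:main} is the closed symmetric one constructed in \cite[\S\S3, 7]{Alm26a}; see also the summary in \cite[\S7.1]{Alm26b}. Its unit is $\cO_1$, and its internal hom $\X^\A$ has by definition the following features.
\begin{itemize}
\item An object of length $n$ is a chain of indexed sorts $G_n\Rightarrow\cdots\Rightarrow G_0$, with $G_0$ constant at $1$. We call $G_n$ its \emph{top level}. The sorts over this object are the indexed sorts over $G_n$.
\item An arrow is a natural transformation between top levels.
\item Strict morphisms act on $\X^\A$ by precomposition in $\A$ and by postcomposition in $\X$.
\end{itemize}
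We use nothing else about it. The next construction turns indexed sorts into strict morphisms out of $\A$, to which lifting properties apply.

\begin{construction}[Gluing]
\label{constr:gluing}
For an admissible $G:|\A|\to|\X|$, we define a cwa $\Gl(G)$.
\begin{itemize}
\item An object is a triple $\xi=(a,x,u)$ with $a\in\A$, $x\in\X$ and $u:x\to Ga$. An arrow $\xi'\to\xi$, where $\xi'=(a',x',u')$, is a pair $(f:a'\to a,\;g:x'\to x)$ with $u\circ g=Gf\circ u'$. The chosen terminal object is $(1,G1,\id)$.

\item A sort over $\xi$ is a pair $(S,T)$ with $S\in\Sort(a)$ and $T\in\Sort(M(u,S))$. Its strict display map is
\[
(\p_S,\;\pr_1\p_T):(a.S,\;M(u,S).T,\;\pr_2\p_T)\longrightarrow\xi.
\]

\item For $(f,g):\xi'\to\xi$, let $m=g\times_{Gf}G(f.S):M(u',f^*S)\to M(u,S)$, and put
\[
(f,g)^*(S,T)=(f^*S,m^*T),\qquad (f,g).(S,T)=(f.S,m.T).
\]
\end{itemize}
Substitution is functorial because $m$ is functorial in $(f,g)$.

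We check that the distinguished squares are pullbacks. A lift of an arrow $(h,k):(b,y,v)\to\xi$ along $\p_{(S,T)}$ consists of a lift $\bar h$ of $h$ along $\p_S$, together with a lift of $(k,\,G\bar h\circ v):y\to M(u,S)$ along $\p_T$. Suppose that $(h,k)=(f,g)\circ(h',k')$. The distinguished square of $f$ and $S$ identifies the choices of $\bar h$ with the lifts $\bar h'$ of $h'$ along $\p_{f^*S}$. We then have $(k,\,G\bar h\circ v)=m\circ(k',\,G\bar h'\circ v)$. So the distinguished square of $m$ and $T$ identifies the second choice with a lift of $(k',\,G\bar h'\circ v)$ along $\p_{m^*T}$. This is the required universal property.

The projection $\Gl(G)\to\A$, given by $(a,x,u)\mapsto a$ and $(S,T)\mapsto S$, is a strict morphism.
\end{construction}

\begin{lemma}
\label{lem:sections}
Indexed sorts over $G$ correspond bijectively to strict sections of $\Gl(G)\to\A$.
\end{lemma}

\begin{proof}
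A section of the underlying functor has the form $a\mapsto(a,Fa,\pi_a)$ for a unique natural transformation $\pi:F\Rightarrow G$. It preserves the chosen terminal object exactly when condition (i) of Definition \ref{def:indexed} holds. An assignment $S\mapsto(S,T_S)$ on sorts is compatible with extensions and strict display maps exactly when the gap map of each $S$ equals $\p_{T_S}$. Such an assignment exists if and only if (ii) holds, and it is unique because $\X$ is contextual. The remaining requirements on a strict morphism are $T_{f^*S}=m^*T_S$ and $F(f.S)=m.T_S$, where $m=Ff\times_{Gf}G(f.S)$. Together they are condition (iii).
\end{proof}

A strict morphism $q:\X\to\Y$ in $\Cont$ preserves the pullbacks $M(u,S)$. It therefore induces a strict morphism over $\A$,
\[
q_*:\Gl(G)\longrightarrow\Gl(qG),\qquad (a,x,u)\mapsto(a,qx,qu),\qquad (S,T)\mapsto(S,qT).
\]

\begin{lemma}
\label{lem:gluing}
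If $q$ is a fibration or an acyclic fibration, then so is $q_*$.
\end{lemma}

\begin{proof}
If $q$ is full-and-faithful and surjective on the sorts over each object, the formulas show that $q_*$ is too.

Suppose that $q$ is a fibration. Let $(S,T)$ be a sort over $\xi=(a,x,u)$, and let $(\alpha,\beta):(S,qT)\to(S',U)$ be an isomorphism of sorts over $q_*\xi$. Put $M=M(u,S)$ and $M'=M(u,S')$. Then $\alpha:S\to S'$ is an isomorphism in $\A_a$, it induces an isomorphism $\mu=x\times_{Ga}G\alpha:M\to M'$, and $\beta:q(M.T)\to(qM').U$ is an isomorphism lying over $q\mu$.

Let $T_0=(\mu^{-1})^*T$, and let $\kappa=\mu^{-1}.T:M'.T_0\to M.T$, an isomorphism over $\mu^{-1}$. Then $\beta\circ q\kappa:qT_0\to U$ is an isomorphism in $\Y_{qM'}$, so it lifts to an isomorphism $\beta_0:T_0\to T'$ in $\X_{M'}$. Now $(\alpha,\beta_0\kappa^{-1}):(S,T)\to(S',T')$ is an isomorphism lifting $(\alpha,\beta)$.
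\end{proof}

\begin{proposition}
\label{prop:gap}
Let $i:\A\to\B$ be a cofibration and $q:\X\to\Y$ a fibration in $\Cont$, at least one of them acyclic. Then the induced map
\[
\langle i,q\rangle:\X^\B\longrightarrow\X^\A\times_{\Y^\A}\Y^\B
\]
is an acyclic fibration.
\end{proposition}

\begin{proof}
Let $G$ and $H$ be the top levels of two objects of $\X^\B$, and consider the left-hand square below.
\[
\begin{tikzcd}
{\Nat(G,H)} \ar[r] \ar[d] & {\Nat(qG,qH)} \ar[d] \\
{\Nat(Gi,Hi)} \ar[r] & {\Nat(qGi,qHi)}
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\A \ar[r,"s"] \ar[d,"i"'] & \Gl(G) \ar[d,"q_*"] \\
\B \ar[r,"t"'] \ar[ur,dashed] & \Gl(qG)
\end{tikzcd}
\]
If $q$ is acyclic, it is full-and-faithful and the horizontal maps are bijective. If $i$ is acyclic, it is an equivalence of categories and the vertical maps are bijective. In both cases the square is a pullback, which says that $\langle i,q\rangle$ is full-and-faithful.

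Now take an object of $\X^\B$ with top level $G$. A sort over its image is a pair of indexed sorts, $\sigma$ over $Gi$ and $\tau$ over $qG$, with $q\sigma=\tau i$. By Lemma \ref{lem:sections}, $\tau$ is a strict section $t:\B\to\Gl(qG)$, and $\sigma$ is a strict section $\A\to\Gl(Gi)$. Let $s$ be the composite of the latter with the strict morphism
\[
\Gl(Gi)\longrightarrow\Gl(G),\qquad (a,x,u)\mapsto(ia,x,u),\qquad (S,T)\mapsto(iS,T).
\]
The equation $q\sigma=\tau i$ says that the right-hand square commutes. It has a diagonal filler by Lemmas \ref{lem:gluing} and \ref{lem:lifting}. Since $q_*$ lies over $\B$ and $t$ is a section, the filler is a section of $\Gl(G)\to\B$. It is thus an indexed sort $\pi$ over $G$, and the two triangles give $\pi i=\sigma$ and $q\pi=\tau$.
\end{proof}

\begin{proposition}
\label{prop:monoidal}
$\Cont$ is a monoidal model category.
\end{proposition}

\begin{proof}
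By adjunction, a pushout-product $f\hatotimes i$ lifts against $q$ if and only if $f$ lifts against $\langle i,q\rangle$. So for cofibrations $f$ and $i$, Proposition \ref{prop:gap} shows that $f\hatotimes i$ is a cofibration, and that it is acyclic if $i$ is. By symmetry it is also acyclic if $f$ is. The unit axiom holds because the unit is cofibrant: $\cO_0\to\cO_1$ belongs to $I$.
\end{proof}

\subsection{Compatibility with natural transformations}
\label{subsec:cat}

An enriched model category is required to have tensors and powers. Their existence is shown in \cite{Alm26a}; here is a direct argument.

\begin{lemma}
\label{lem:tensors}
The $2$-category $\iiCont$ has powers and tensors by small categories.
\end{lemma}

\begin{proof}
Let $K$ be a small category. Make $[K,|\X|]$ into a cwa as follows. A sort over $H$ is a natural transformation $H'\Rightarrow H$ whose components are strict display maps, and it serves as its own strict display map. The terminal object and the distinguished squares are chosen componentwise. A strict morphism $\A\to[K,|\X|]$ is then a functor whose evaluation at each object of $K$ is strict. By Construction \ref{constr:cont}, and because $\Sigma$ is full-and-faithful, $\X^K=\cont([K,|\X|])$ satisfies $\iiCont(\A,\X^K)\cong[K,\iiCont(\A,\X)]$. So it is a power.

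A functor $K\to\iiCont(\A,\X)$ is a small family of objects and arrows of $\X$, of prescribed lengths, subject to a set of equations that does not depend on $\X$. Let $K\cdot\A$ be the contextual category presented by these generators and relations. The universal family induces functors
\[
\Phi_\X:\iiCont(K\cdot\A,\X)\longrightarrow[K,\iiCont(\A,\X)],
\]
which are $2$-natural in $\X$ and bijective on objects. The action of $\Phi_\X$ on arrows is the action of $\Phi_{\X^{\{0\to1\}}}$ on objects. Hence $\Phi_\X$ is an isomorphism, and $K\cdot\A$ is a tensor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(2)]
By Proposition \ref{prop:monoidal} and Lemma \ref{lem:tensors}, it remains to show the following. For a cofibration $i:\A\to\B$ and a fibration $q:\X\to\Y$, the functor
\[
\tag{$*$}
\iiCont(\B,\X)\longrightarrow\iiCont(\A,\X)\times_{\iiCont(\A,\Y)}\iiCont(\B,\Y)
\]
is an isofibration, and it is an equivalence if $i$ or $q$ is acyclic.

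When $G$ is constant at $1$, Definition \ref{def:indexed} says precisely that $F$ is a strict morphism. Hence $\iiCont(\A,\X)$ is naturally isomorphic to the category $(\X^\A)_1$ of sorts over the terminal object, and $(*)$ is the functor $\langle i,q\rangle_1$. By the adjoint form of the pushout-product axiom, $\langle i,q\rangle$ is a fibration, and it is acyclic if $i$ or $q$ is. The claim now follows from Definition \ref{def:fibration}.
\end{proof}

\section{Strictification and the homotopy $(\infty,1)$-category}
\label{sec:strict}

Let $\iiCont^c$ be the full sub-$2$-category of $\iiCont$ on the cofibrant objects. We show that $(-)_w:\iiCont^c\to\iiDMC_r$ is a biequivalence, treating first morphisms and then objects.

\begin{proposition}
\label{prop:morphisms}
If $\A$ is cofibrant, then $\iiCont(\A,\B)\to\iiDMC_r(\A_w,\B_w)$ is an equivalence for every $\B\in\Cont$.
\end{proposition}

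\begin{proof}
The functor is full-and-faithful by definition. Let $F:\A_w\to\B_w$ be a weak morphism. By Lemmas \ref{lem:path} and \ref{lem:lifting}, $L:\Path(F)\to\A$ has a strict section $H$. Then $F=FLH\cong RH$, and $RH$ is strict.
\end{proof}

The corresponding statement for objects goes back to Taylor \cite[\S8.4]{Tay99}. We use the splitting by universes of \cite{LumWar15} and \cite{Voe15}.

\begin{proposition}
\label{prop:objects}
Every rooted dmc $\D$ is equivalent in $\iiDMC_r$ to $\A_w$ for some cofibrant $\A$.
\end{proposition}

\begin{proof}
Choose a terminal object of $\D$, and a pullback of each display map along each arrow. Define a cwa $\D_!$ on the underlying category of $\D$ as follows. A sort over $a$ is a pair $(p,f)$ of a display map $p:e\to c$ and an arrow $f:a\to c$, and its strict display map is the chosen pullback of $p$ along $f$. Put $g^*(p,f)=(p,fg)$, and let $g.(p,f)$ be the canonical arrow between the two chosen pullbacks.

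The functor $\Sigma:\cont(\D_!)_w\to\D$ preserves the terminal object, sends strict display maps to display maps, and sends distinguished squares to pullbacks. So it is a weak morphism. It is full-and-faithful, and any display map $p$ into $\Sigma a$ is isomorphic over $\Sigma a$ to the strict display map of the sort $(p,\id)$. By Lemma \ref{lem:equivalence}, $\Sigma$ is an equivalence. Take for $\A$ a cofibrant replacement of $\cont(\D_!)$.
\end{proof}

To conclude we use two classical facts.
\begin{enumerate}[label=(\alph*)]
\item Let $N^{\simeq}:\Cat\to\SSet$ send a category to the nerve of its maximal subgroupoid. This is a right Quillen functor to the Kan--Quillen model structure \cite[Th.~6.1]{Rez96}. Its left adjoint, the fundamental groupoid $\Pi_1$, preserves finite products \cite[II.7.5]{GabZis67}.
\item The simplicial localization of a simplicial model category at its weak equivalences is Dwyer--Kan equivalent to its full simplicial subcategory of fibrant and cofibrant objects \cite[Prop.~4.8]{DwyKan80}.
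\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th:main}(3)]
By (a) and part (2), $\Cont$ is a simplicial model category with mapping spaces $N^{\simeq}\iiCont(\A,\B)$. Indeed, the tensor and power by a simplicial set $Z$ are those by $\Pi_1Z$, and the compatibility axiom is obtained by applying $N^{\simeq}$ to $(*)$. All objects are fibrant. So by (b), the homotopy $(\infty,1)$-category of $\Cont$ is obtained by applying $N^{\simeq}$ to the hom-categories of $\iiCont^c$; that is, it is the $(2,1)$-category underlying $\iiCont^c$. By Propositions \ref{prop:morphisms} and \ref{prop:objects}, $(-)_w$ is an equivalence from this to the $(2,1)$-category underlying $\iiDMC_r$.
\end{proof}

\end{document}
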